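\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A sharp free-action principle for slow manifolds in nearly-periodic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burby and Hirvijoki showed that an $N^{\text{th}}$-order slow manifold of a nearly-periodic Hamiltonian system is normally stable when the adiabatic invariant has a definite normal Hessian. They bounded the normal deviation by $\epsilon^{(N+1-d+\nu)/2}$ for $N+1>3(d-\nu)$, where $d$ is the degeneracy index of the symplectic form and $\nu$ is the vanishing index of the invariant, and they conjectured that this bound is optimal. We disprove the conjecture and show that the optimal bound is $\epsilon^{N+1-(d-\nu)/2}$. It holds for every $N$, without exactness of the form, over all polynomial time scales, and over exponentially long times for analytic systems. These time scales are optimal, and definiteness is necessary for any criterion based on the adiabatic invariant alone. We also prove a free-action principle on presymplectic, Poisson, and Dirac manifolds, and apply our results to embeddings of guiding center dynamics.
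\end{abstract}

\tableofcontents

\section{Introduction}

A system with two widely separated time scales is often replaced by its restriction to a slow manifold, an almost invariant set on which the fast motion is absent. If the fast motion is oscillatory, nothing draws a trajectory back toward this set. The reduced model can then be trusted only while the amplitude of the normal oscillations is under control. MacKay \cite{MacKay} proposed to control it with an adiabatic invariant that has a non-degenerate extremum along the slow manifold.

Burby and Hirvijoki \cite{BH} carried out this proposal for Kruskal's nearly-periodic systems \cite{Kruskal}, and called the result a \emph{free-action principle}. They allow an exact symplectic form whose inverse grows like $\epsilon^{-d}$ as the small parameter $\epsilon$ tends to zero, and an adiabatic invariant of size $\epsilon^\nu$. Put $\delta=d-\nu$. Their main result \cite[Theorem 3]{BH} concerns trajectories in a compact set that start within $\epsilon^{N+1}$ of an $N^{\text{th}}$-order slow manifold. If the normal Hessian of the invariant is definite and $N+1>3\delta$, the normal deviation is $O(\epsilon^{(N+1-\delta)/2})$ for times $\epsilon^{-k}$, unless the trajectory passes the edge of the slow manifold. In \cite[Example 3]{BH} they note that an exactly conserved invariant would give $\epsilon^{N+1-\delta/2}$, but conjecture that their own bound is optimal in general. They also ask for extensions to presymplectic, Poisson, and Dirac manifolds.

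Exponential estimates are known in more special geometries. They go back to Neishtadt's one-phase averaging \cite{Neishtadt}, and include results for resonant oscillators \cite{BGG}, charged particles \cite{BS}, and slow manifolds with one fast degree of freedom \cite{GL}. For a product symplectic form and any number of fast degrees of freedom, Kristiansen and Wulff \cite{KW} construct exponentially accurate slow manifolds. They assume no periodicity, and prove stability for times $O(\epsilon^{-2})$ when the fast energy is definite. Coordinate-free constructions of adiabatic invariants appear in \cite{AVV} and, for maps, in \cite{BHL}, where a fixed point of the circle action is used to remove a topological obstruction. These works do not determine the effect of a general degeneration of the symplectic form.

In this Article we determine that effect. We will show that the distance to the slow manifold grows by at most a factor $C\epsilon^{-\delta/2}$, up to the accuracy $\epsilon^{N+1}$ of the manifold itself. There is no restriction on $N$ or on the initial distance, and the form need not be exact. This disproves the conjecture of \cite{BH}. The estimate lasts for all polynomial times in the smooth case and for exponential times in the analytic case. Examples show that the factor and both time scales are optimal for every $d$ and $\nu$. Conversely, whenever the Hessian is indefinite, we construct an unstable system with the same adiabatic invariant.

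The main difficulty is that the Hessian may have eigenvalues as small as $\epsilon^\delta$. Taylor's theorem then exhibits a well of depth only $\epsilon^{3\delta}$ around the slow manifold, which is the source of the restriction in \cite{BH}. We will prove that the depth is at least $c\epsilon^\delta$, using a descent flow built from the Poisson tensor.

We then prove a free-action principle on Dirac manifolds, under a transversality condition that is automatic for presymplectic forms. Here the adiabatic invariant must first be constructed, and a restriction on the initial distance returns. We show that this restriction is optimal in the presymplectic case. Finally, we apply our results to the guiding center embeddings of \cite{XQ,BH}.

\subsection{Notational conventions}

The manifold $M$ is connected. An $\epsilon$-dependent object is called smooth, or analytic, if it is so jointly in the point and in $\epsilon$, including at $\epsilon=0$. Estimates are stated for small $\epsilon>0$ and positive time; the other signs are handled in the same way. Positive constants $c,C$ are independent of $\epsilon$ and of the trajectory, and may change from line to line.

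We treat two cases together. In the \textbf{smooth case} the data are $C^\infty$, the symbol $O(\eta)$ means $O(\epsilon^j)$ for every $j$, and $T_\epsilon=\epsilon^{-k}$ with $k$ arbitrary. Only the required smallness of $\epsilon$ will depend on $k$. In the \textbf{analytic case} the manifold, the vector field, the limiting frequency, and the Hamiltonian data are real-analytic. Then $O(\eta)$ means $O(e^{-c/\epsilon})$, and $T_\epsilon=e^{c'/\epsilon}$ for a sufficiently small $c'>0$. In both cases $O(\eta)$ absorbs negative powers of $\epsilon$.

\section{Nearly-periodic systems and their slow manifolds}

This Section recalls the setting of \cite{BH} and fixes the geometry near the slow manifold.

\begin{definition}
A smooth $\epsilon$-dependent vector field $X_\epsilon$ is a \textbf{nearly-periodic system} if $X_0=\omega_0R_0$, where $R_0\not\equiv0$ generates a circle action $\Phi_\theta$ and $\omega_0$ is a positive invariant function. The fixed point set $S_0$ is the \textbf{limiting slow manifold}.
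\end{definition}

Applied to a tensor or a neighborhood, ``invariant'' refers to $\Phi_\theta$. We write $\langle T\rangle$ for the average of a tensor over this action, and $\widetilde T=T-\langle T\rangle$. By Kruskal's theorem \cite{Kruskal}, \cite[Proposition 1]{BH}, there is a unique formal series $R_\epsilon=R_0+\epsilon R_1+\dots$ with $[X_\epsilon,R_\epsilon]=0$ and $\exp(2\pi\Lie_{R_\epsilon})=1$. It is called the \textbf{roto-rate}.

\begin{definition}
A smooth $\epsilon$-dependent closed $2$-form $\Omega_\epsilon$ is \textbf{presymplectic}; no condition is placed on its rank. It is \textbf{regular barely-symplectic} if it is non-degenerate for $\epsilon\ne0$ and $\epsilon^d\Omega_\epsilon^{-1}$ is smooth for some integer $d\geq0$. The least such $d$ is the \textbf{degeneracy index}. If $\Lie_{X_\epsilon}\Omega_\epsilon=0$, the \textbf{vanishing index} $\nu$ is the order in $\epsilon$ of the series $\iota_{R_\epsilon}\Omega_\epsilon$.
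\end{definition}

For a regular barely-symplectic form, $R_0\not\equiv 0$ forces $\delta=d-\nu\geq0$. In the exact case, $\iota_{R_\epsilon}\Omega_\epsilon$ is the differential of Kruskal's adiabatic invariant, which vanishes on the formal zero set of $R_\epsilon$. So $\nu$ agrees with the index of \cite{BH} whenever $S_0\neq\emptyset$.

Throughout, $C_0\subset M$ is a compact set such that $K=C_0\cap S_0$ is non-empty.

\begin{definition}
Let $\Sigma$ be a compact neighborhood of $K$ in $S_0$. Let $\mathcal S_\epsilon$ be a smooth $\epsilon$-dependent embedding into $M$ of a neighborhood of $\Sigma$ in $S_0$, with $\mathcal S_0$ the inclusion. If the component of $X_\epsilon$ normal to the image is $O(\epsilon^{N+1})$, we call $S^{(N)}_\epsilon=\mathcal S_\epsilon(\Sigma)$ an $N^{\text{th}}$-order \textbf{slow manifold}. The \textbf{deviation} of a point $z$ is
\[
\rho(z)=\dist(z,S^{(N)}_\epsilon)+\epsilon^{N+1}.
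\]
\end{definition}

The manifolds of \cite{BH}, constructed over a compact set slightly larger than $C_0$, are of this type. Since $\Sigma$ extends beyond $C_0$, a trajectory in $C_0$ cannot reach the edge.

Changing the Riemannian metric $g$ affects only constants, so we take $g$ invariant and put $r=\dist(\cdot,S_0)$. By Bochner's theorem \cite[Theorem 2.2.1]{DK}, each point of $S_0$ is the center of a \textbf{linear chart} $(x,y)$, in which $R_0=(\Lambda y)\cdot\partial_y$ with $\Lambda$ constant, skew-symmetric, and invertible. The chart is analytic if the action is. We also write $\Lambda$ for the linearization of $R_0$ at a point of $S_0$.

A \textbf{tube} is a normal tubular neighborhood, of small constant radius, over a relatively compact open neighborhood of $K$ in $S_0$. We take tubes with finitely many components, each meeting $K$, and shrink them finitely often without comment. On a tube, $r^2$ is smooth and $|R_0|$ is comparable to $r$. The action fixes no non-zero conormal vector to $S_0$. Hence an invariant function that vanishes on $S_0$ has zero differential there, and Taylor's theorem gives
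\begin{equation}\label{quad}
|f|\leq C\|f\|_{C^2}\,r^2\qquad\text{if $f$ is invariant and }f|_{S_0}=0.
\end{equation}

\section{Normal forms near the limiting slow manifold}

We now construct coordinates in which the system, and every tensor that it preserves, is invariant up to $O(\eta)$. The methods are those of Kruskal \cite{Kruskal} and Neishtadt \cite{Neishtadt}. The transformations are not required to be symplectic, so the degeneration of $\Omega_\epsilon$ plays no part here.

\begin{definition}
In the smooth case, a family of tensors is \textbf{admissible} if it is smooth. In the analytic case, it is admissible if it has uniformly bounded holomorphic extensions to a fixed complex neighborhood of a tube; no regularity in $\epsilon$ is required. An admissible family is \textbf{negligible} if it is $O(\eta)$, with all derivatives in the smooth case and on a complex neighborhood in the analytic case.
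\end{definition}

\begin{lemma}\label{homological}
Let $\mathcal N$ be an invariant nilpotent endomorphism of a finite sum of tensor bundles. Then $\omega_0\Lie_{R_0}+\mathcal N$ is invertible on sections with zero average. The inverse is bounded in each $C^j$ norm on compact invariant sets and, for analytic data, in the supremum norm on complex balls centered at the origin of a linear chart. The operator $\Lie_{X_0}$ has this form.
\end{lemma}

\begin{proof}
On sections with zero average, $\Lie_{R_0}$ has the inverse $\mathcal IT=\frac1{2\pi}\int_0^{2\pi}\theta\,\Phi_\theta^*T\,d\theta$. It commutes with $\omega_0$ and $\mathcal N$, so the required inverse is the finite sum $\sum_j(-\mathcal N)^j(\omega_0^{-1}\mathcal I)^{j+1}$. The bounds follow because the domains are invariant. Finally, $\Lie_{X_0}-\omega_0\Lie_{R_0}$ is the derivation induced by the endomorphism $-R_0\otimes\dd\omega_0$ of $TM$, which is invariant and has square zero.
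\end{proof}

\begin{proposition}\label{nf}
There are a tube $U$ and a smooth $\epsilon$-dependent embedding $\Psi_\epsilon:U\to M$, with $\Psi_0$ the inclusion, such that
\begin{equation}\label{Y}
Y:=\Psi_\epsilon^*X_\epsilon=X_0+Z+P,
\end{equation}
where $Z$ is invariant, $Z/\epsilon$ is admissible, and $P$ is negligible, in the smooth sense. In the analytic case, for any $n\geq1$, one can change $\Psi_\epsilon$ by $O(\epsilon^{n+1})$, with all spatial derivatives, so that the same holds in the analytic sense and $(\Psi_\epsilon-\mathrm{id})/\epsilon$ is admissible in charts.
\end{proposition}

\begin{proof}
Start from $Y^0=X_\epsilon$. Write $Y^j=X_0+Z^j+P^j$, with $P^j$ the part of zero average. Solve $[X_0,G^j]=P^j$ by Lemma \ref{homological}, and set $Y^{j+1}=\exp(G^j)^*Y^j$. Integration by parts gives
\begin{equation}\label{step}
Y^{j+1}=X_0+Z^j+\int_0^1\exp(sG^j)^*[G^j,Z^j+sP^j]\,ds .
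\end{equation}
Each step is defined on any given compact set for small $\epsilon$. By induction, $Z^j=O(\epsilon)$ and $P^j,G^j=O(\epsilon^{j+1})$. The Taylor series in $\epsilon$ of $\exp(G^0)\circ\dots\circ\exp(G^j)$ therefore stabilize, and Borel's lemma provides $\Psi_\epsilon$.

In the analytic case choose finitely many linear charts, scaled so that their unit balls cover $K$ and $X_\epsilon$, $\omega_0^{\pm1}$, $\dd\omega_0$ are holomorphic and bounded on the complex balls of radius $5$. The recursion is intrinsic, so its results agree on overlaps of the real balls. Let $\|\cdot\|_a$ be the supremum over the complex balls of radius $a$. If $\|P^j\|_a\leq c\sigma$, then $\exp(sG^j)$ maps the ball of radius $a-\sigma$ into that of radius $a-\sigma/2$, with derivative within $1/2$ of the identity. By Cauchy's estimate, the integral in \eqref{step} has $\|\cdot\|_{a-\sigma}$-norm at most
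\begin{equation}\label{stepbound}
C\sigma^{-1}\bigl(\|Z^j\|_a+\|P^j\|_a\bigr)\|P^j\|_a .
\end{equation}
Take $n$ steps with $\sigma=1/n$. Then $\|P^n\|_4=O(\epsilon^{n+1})$ and $\|Z^n\|_4\leq B\epsilon$ for some $B$. Next take $\lfloor 1/(A\epsilon)\rfloor$ steps with $\sigma=A\epsilon$, where $A$ is large compared to $B$. Inductively, $\|Z^j\|+\|P^j\|\leq2B\epsilon$ and \eqref{stepbound} is at most $\|P^j\|/4$, so each step halves $\|P^j\|$. At the end, $\|P\|_3=O(e^{-c/\epsilon})$. The later steps move points by a total of $O(\epsilon^{n+1})$, and Cauchy's estimate controls the derivatives. The resulting map is $C^1$-close to the inclusion, so it embeds a tube.
\end{proof}

By uniqueness of the roto-rate, $R_\epsilon$ is the Taylor series of $\Psi_{\epsilon*}R_0$ for the smooth $\Psi_\epsilon$. Our hypotheses will be phrased with this $\Psi_\epsilon$. Each involves only finitely many orders in $\epsilon$, so it passes to the analytic version when $n$ is large. We always choose $n$ in this way.

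\begin{lemma}\label{bootstrap}
Let $T$ be admissible and let $\mathcal N$ be as in Lemma \ref{homological}. Suppose that
\[
(\omega_0\Lie_{R_0}+\mathcal N)\widetilde T-\epsilon\bigl(D\widetilde T-\langle D\widetilde T\rangle\bigr)
\]
is negligible, where $D$ is a linear first-order differential operator with admissible coefficients. Then $\widetilde T$ is negligible. This applies to $T=\Psi_\epsilon^*T'_\epsilon$ for any smooth, respectively analytic, tensor $T'_\epsilon$ preserved by $X_\epsilon$.
\end{lemma}

\begin{proof}
In the smooth case, Lemma \ref{homological} shows successively that all Taylor coefficients of $\widetilde T$ in $\epsilon$ vanish. In the analytic case it gives
\[
\|\widetilde T\|_{a-\sigma}\leq C\epsilon\sigma^{-1}\|\widetilde T\|_a+O(\eta)
\]
on small complex balls. Take $\sigma=2C\epsilon$ and iterate $\lfloor c/\epsilon\rfloor$ times. For the last assertion, the part of $\Lie_YT=0$ with zero average says that $\Lie_{X_0}\widetilde T+\Lie_Z\widetilde T$ is negligible.
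\end{proof}

The next Lemma lets us use this very accurate normal form even when $N$ is small.

\begin{lemma}\label{compare}
Fix $S_\epsilon^{(N)}$ and a tube $U'$ with closure in $U$. There is an $r_*>0$ such that, for small $\epsilon$, each $z\in C_0$ with $r(z)\leq r_*$ equals $\Psi_\epsilon(w)$ for some $w\in U'$, and
\[
c\,\rho(z)\leq r(w)+\epsilon^{N+1}\leq C\rho(z).
\]
\end{lemma}

\begin{proof}
The compact sets $C_0\cap\{r\leq r_*\}$ shrink to $K$ as $r_*\to0$, which gives the first claim. For the second it suffices to treat the smooth $\Psi_\epsilon$. In a linear chart near a point of $K$, the set $\Psi_\epsilon^{-1}(S_\epsilon^{(N)})$ is a smooth graph $y=h_\epsilon(x)$ with $h_0=0$. It has order $N$ precisely when
\[
Y^y(x,h_\epsilon)-Dh_\epsilon\,Y^x(x,h_\epsilon)=O(\epsilon^{N+1}).
\]
Here $Y^x=O(\epsilon)$. Also $Y^y(x,0)=O(\eta)$, because invariant vector fields are tangent to $S_0$. If $h_\epsilon=\epsilon^jf+O(\epsilon^{j+1})$ with $1\leq j\leq N$, the coefficient of $\epsilon^j$ reads $\omega_0\Lambda f=0$, so $f=0$. Thus the graph has order $N$ if and only if $h_\epsilon=O(\epsilon^{N+1})$. The claim follows since $\Psi_\epsilon$ is uniformly bi-Lipschitz.
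\end{proof}

\section{Normal stability on barely-symplectic manifolds}\label{main}

In this Section, $X_\epsilon$ is a nearly-periodic system that preserves a regular barely-symplectic form $\Omega_\epsilon$. This includes all nearly-periodic Hamiltonian systems for $\Omega_\epsilon$. We first estimate the adiabatic invariant from below, then prove the stability theorem and its optimality, and finally prove a converse.

\subsection{The well of the adiabatic invariant}

Put $\overline\Omega=\langle\Psi_\epsilon^*\Omega_\epsilon\rangle$. By Lemma \ref{bootstrap} it differs negligibly from $\Psi_\epsilon^*\Omega_\epsilon$. A Neumann series then shows that $\overline\Omega$ is symplectic for small $\epsilon>0$, and that $\epsilon^d\overline\Omega^{-1}$ is bounded with all derivatives. The $1$-form $\epsilon^{-\nu}\iota_{R_0}\overline\Omega$ is closed, is bounded with all derivatives, and vanishes on $S_0$. Since $U$ deformation retracts onto $S_0\cap U$, the following definition makes sense.

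\begin{definition}
The \textbf{reduced adiabatic invariant} is the function $\mu$ on $U$ with
\[
\dd\mu=\epsilon^{-\nu}\iota_{R_0}\overline\Omega,\qquad \mu|_{S_0}=0.
\]
Its \textbf{normal Hessian} at $s\in S_0$ is the quadratic form $Q_s(y)=\epsilon^{-\nu}\overline\Omega_s(\Lambda y,y)$ on normal vectors.
\end{definition}

\begin{lemma}\label{mu}
The function $\mu$ is invariant, $|\mu|\leq Cr^2$, and $Y\mu=O(\eta)$. Every eigenvalue of $Q_s$ has modulus at least $c\epsilon^\delta$. In particular, the signature of $Q_s$ is constant on each component of $S_0\cap U$ and independent of small $\epsilon>0$.
\end{lemma}

\begin{proof}
We have $R_0\mu=\epsilon^{-\nu}\overline\Omega(R_0,R_0)=0$, and \eqref{quad} bounds $\mu$. The function $\langle Y\rangle\mu$ vanishes on $S_0$, and its differential is $\epsilon^{-\nu}\iota_{R_0}\Lie_{\langle Y\rangle}\overline\Omega=O(\eta)$. Hence $Y\mu=O(\eta)$. The full Hessian of $\mu$ at $s$ is symmetric, annihilates $T_sS_0$, and sends a normal vector $y$ to $\epsilon^{-\nu}\iota_{\Lambda y}\overline\Omega$. This covector has norm at least $c\epsilon^{d-\nu}|y|$. Constancy of the signature follows by continuity for the smooth $\Psi_\epsilon$. The analytic modification changes $Q_s$ by $o(\epsilon^\delta)$ when $n\geq d$.
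\end{proof}

In the exact case, $\mu\circ\Psi_\epsilon^{-1}$ agrees up to $O(\epsilon^{N+1})$ with the truncated invariant of \cite{BH}. So for $N+1>\delta$ the definiteness hypothesis made there is equivalent, on each component, to definiteness of $Q_s$.

The next Proposition is the key estimate. Deducing growth of a function from the length of its descent curves is an idea of {\L}ojasiewicz; see \cite{RB} for an account in the Morse--Bott setting. We replace the gradient by a field built from $\overline\Omega^{-1}$, and we replace length by the variation of invariant functions. This controls sliding along $S_0$ with no further loss in $\epsilon$.

\begin{proposition}\label{well}
Suppose that $Q_s$ is positive definite on $S_0\cap U$. There are constants $c_1,C_1>0$ such that, for small $\epsilon$,
\begin{equation}\label{coercive}
r^2\leq C_1\epsilon^{-\delta}\mu
\end{equation}
along every continuous path in $\mathcal D=U'\cap\{\mu<c_1\epsilon^\delta\}$ that starts on $S_0$.
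\end{proposition}

\begin{proof}
Define a vector field $V$ on $U$ by $\iota_V\overline\Omega=\epsilon^dg(R_0,\cdot)$, and let $\phi_s$ be its flow. The field $V$ is invariant, vanishes on $S_0$, and is uniformly bounded in $C^2$. Moreover,
\begin{equation}\label{descent}
V\mu=\epsilon^{-\nu}\overline\Omega(R_0,V)=-\epsilon^\delta|R_0|^2 .
\end{equation}
Fix a smooth invariant $\chi:U\to[0,1]$ with compact support and $\chi=1$ on $U'$. For $f=\chi$ and $f=r^2$, apply \eqref{quad} to $Vf$. This gives $|Vf|\leq C_1|R_0|^2$, with $C_1$ independent of $\epsilon$. Together with \eqref{descent}, it implies
\begin{equation}\label{variation}
|f(\phi_sw)-f(w)|\leq C_1\epsilon^{-\delta}\bigl(\mu(w)-\mu(\phi_sw)\bigr),\qquad s\geq0,\quad f\in\{\chi,r^2\}.
\end{equation}
Set $c_1=1/(2C_1)$ and fix $\epsilon$. Call $w\in\mathcal D$ \emph{good} if $\mu\geq0$ on its whole forward orbit in $U$. Points of $S_0\cap U'$ are good. By continuous dependence on initial conditions, the good set is closed in $\mathcal D$.

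Let $w$ be good. By \eqref{variation}, its forward orbit stays in the compact set $\{\chi\geq1/2\}$, so it exists for all $s\geq0$. By \eqref{descent}, $|R_0|^2$ is integrable along it. The orbit therefore accumulates at a point $w_\infty\in S_0\cap\{\chi\geq1/2\}$. Passing to this limit in \eqref{variation} with $f=r^2$ proves \eqref{coercive} at $w$.

It remains to show that the good set is open. By positivity of $Q_s$, there is a $b>0$, possibly depending on $\epsilon$, such that $\mu\geq0$ on $\operatorname{supp}\chi\cap\{r^2\leq b\}$. Consider the open set
\[
\mathcal W=\bigl\{\chi>1/4,\quad r^2<b/2,\quad C_1\epsilon^{-\delta}\mu<\min(1/4,b/2)\bigr\}.
\]
An orbit that starts in $\mathcal W$ never leaves $\{\chi>0,\ r^2<b\}$. Indeed, we would have $\mu\geq0$ up to the first exit time, and then \eqref{variation} rules out the exit. So $\mu\geq0$ along every such orbit. Since $w_\infty\in\mathcal W$, the orbit of $w$ enters $\mathcal W$, and so do the orbits of all nearby points. These points are good because $\mu$ is non-increasing along orbits.

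The good set is thus open and closed in $\mathcal D$, so it contains every path in $\mathcal D$ that starts on $S_0$.
\end{proof}

\subsection{The sharp free-action principle}

\begin{theorem}[Sharp free-action principle]\label{sharp}
Let $X_\epsilon$ be a nearly-periodic system that preserves a regular barely-symplectic form, with degeneracy index $d$ and vanishing index $\nu$. Let $C_0$ be compact and let $S_\epsilon^{(N)}$ be a slow manifold of any order $N\geq0$. Assume that $Q_s$ is definite at each $s\in C_0\cap S_0$ for small $\epsilon>0$.

There is a constant $C$ such that, for all sufficiently small $\epsilon>0$, every integral curve $z:[0,t]\to C_0$ with $t\leq T_\epsilon$ satisfies
\begin{equation}\label{estimate}
\dist\bigl(z(t),S_\epsilon^{(N)}\bigr)\leq C\,\epsilon^{-(d-\nu)/2}\Bigl(\dist\bigl(z(0),S_\epsilon^{(N)}\bigr)+\epsilon^{N+1}\Bigr).
\end{equation}
Here $T_\epsilon=\epsilon^{-k}$, for any $k$, in the smooth case, and $T_\epsilon=e^{c/\epsilon}$ in the analytic case.
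\end{theorem}

\begin{remark}
A trajectory that starts within $\epsilon^{N+1}$ of the slow manifold stays within $C\epsilon^{N+1-\delta/2}$. This improves the bound conjectured to be optimal in \cite{BH} by the factor $\epsilon^{(N+1)/2}$.
\end{remark}

\begin{proof}
Write $\rho_0=\rho(z(0))$ and let $c_2>0$ be a small constant. If $\rho_0\geq c_2\epsilon^{\delta/2}$, then \eqref{estimate} holds because its left side is bounded on $C_0$. So assume $\rho_0<c_2\epsilon^{\delta/2}$. Then $r(z(0))\leq c_2+O(\epsilon)<r_*$.

Let $[0,t_*]\subset[0,t]$ be the largest initial interval on which $r(z)\leq r_*$. On this interval, $w=\Psi_\epsilon^{-1}(z)$ is an integral curve of $Y$ in $U'$, and $r(w(0))\leq C\rho_0$ by Lemma \ref{compare}. Restrict to the component of $U$ that contains it. After replacing $\Omega_\epsilon$ by $-\Omega_\epsilon$ if necessary, Lemma \ref{mu} shows that $Q_s$ is positive definite on this component. The same Lemma and $\rho_0\geq\epsilon^{N+1}$ give
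\[
\mu(w(t'))\leq C\rho_0^2+T_\epsilon\,O(\eta)\leq C\rho_0^2,\qquad 0\leq t'\leq t_* .
\]
The bound $\mu\leq C\rho_0^2$ also holds on the normal geodesic from $S_0$ to $w(0)$. If $c_2$ is small, this geodesic followed by $w$ is a path in $\mathcal D$. Proposition \ref{well} yields
\[
r(w(t'))\leq C\epsilon^{-\delta/2}\rho_0\leq Cc_2,
\]
with $C$ independent of $c_2$. For small $c_2$ and $\epsilon$ it follows that $r(z(t_*))<r_*$, so $t_*=t$. Lemma \ref{compare} now gives \eqref{estimate}.
\end{proof}

\begin{example}[The factor $\epsilon^{-\delta/2}$ is attained]\label{chain}
We solve a linear instance of the oscillator chain in \cite[Example 3]{BH}. Given $0\leq\nu\leq d$, equip $\mathbb C^{\delta+1}$, with coordinates $z_j=x_j+iy_j$, with
\[
\Omega_\epsilon=\sum_{j=0}^\delta\epsilon^{\nu+j}\,\dd x_j\wedge\dd y_j,\qquad
H_\epsilon=\frac12\sum_{j=0}^\delta\epsilon^{\nu+j}|z_j|^2+\sum_{j=1}^\delta\epsilon^{\nu+j+1}\re(z_{j-1}\bar z_j).
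\]
Hamilton's equation $\iota_{X_\epsilon}\Omega_\epsilon=\dd H_\epsilon$ reads
\[
\dot z_j=-i(z_j+\epsilon z_{j-1}+\epsilon^2z_{j+1}),\qquad z_{-1}=z_{\delta+1}=0.
\]
The indices are $d$ and $\nu$, the origin is a slow manifold of every order, and $\mu=\frac12\sum\epsilon^j|z_j|^2$. The variables $u_j=\epsilon^{j/2}e^{it}z_j$ satisfy $\dot u=-i\epsilon^{3/2}Au$, where $A$ is the adjacency matrix of a path. Fix a small $\tau>0$, so that
\[
(e^{-i\tau A})_{\delta0}=(-i\tau)^\delta/\delta!+O(\tau^{\delta+1})\neq0.
\]
For $0<a\leq\epsilon^{\delta/2}$, the trajectory from $(a,0,\dots,0)$ stays in the closed unit ball, and $|z_\delta(\tau\epsilon^{-3/2})|=c\,\epsilon^{-\delta/2}a$.

Thus \eqref{estimate} is optimal for all $d,\nu,N$ and all $k\geq2$. In particular, deviations of order one occur when $N+1\leq\delta/2$. For the remaining value $k=1$, the factor $\epsilon^{-\delta/2}$ can be omitted for every nearly-periodic system. This follows from Gronwall's inequality, since \eqref{quad} and \eqref{Y} give $|Y(r^2)|\leq C\epsilon r^2+O(\eta)$.
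\end{example}

\begin{example}[The time scales are optimal]\label{time}
We adapt an example of Neishtadt, recorded in \cite{GL,KW}. Let $\tau(\epsilon)>0$ grow faster than every power of $1/\epsilon$, and put
\[
f(q)=\sum_{j\geq1}f_je^{-ijq},\qquad f_j=2j/\tau(1/j).
\]
Then $f$ is smooth, and it is analytic for $\tau(\epsilon)=e^{1/\epsilon}$. On $T^*S^1\times\mathbb C^2$ take
\begin{align*}
\Omega_\epsilon&=\dd q\wedge\dd p+\epsilon^\nu\dd x_0\wedge\dd y_0+\epsilon^d\dd x_1\wedge\dd y_1,\\
H_\epsilon&=\epsilon p+\tfrac12\epsilon^\nu|z_0|^2+\epsilon^d\bigl(\tfrac12|z_1|^2+\epsilon\re(f(q)\bar z_1)\bigr).
\end{align*}
The system is nearly-periodic, with $\dot q=\epsilon$ and $\dot z_1=-i(z_1+\epsilon f(q))$. Let $h(q)=O(\epsilon)$ be the formal solution of $\epsilon h'=-i(h+\epsilon f)$. The series $\frac12\epsilon^\nu|z_0|^2+\frac12\epsilon^d|z_1-h|^2$ is conserved and generates a $2\pi$-periodic flow, so it is the adiabatic invariant. Theorem \ref{sharp} applies with indices $d$ and $\nu$.

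Take $\epsilon=1/n$ and start on any slow manifold, so that $z_1(0)=O(\epsilon)$. The harmonic $j=n$ is resonant. The others contribute at most $\epsilon\sum_{j\neq n}2nf_j/|n-j|=O(\epsilon)$ to $z_1$. Hence
\[
|z_1(t)|=2t/\tau(\epsilon)+O(\epsilon).
\]
By conservation of energy, $p$ stays bounded until $|z_1|=1$ if $d\geq1$, and until $|z_1|=\epsilon^{1/2}$ if $d=0$. So \eqref{estimate} fails before time $\tau(\epsilon)$ whenever $N+1>\delta/2$. No superpolynomial time scale works for all smooth systems, and for analytic systems only the constant in $e^{c/\epsilon}$ could be improved.
\end{example}

\subsection{Necessity of definiteness}

A particular system with an indefinite Hessian may be stable for other reasons. The next Theorem shows that its adiabatic invariant never suffices to prove this. The mechanism is the classical resonance between modes of opposite signature, detected with a Chetaev function.

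\begin{theorem}[Converse]\label{converse}
Suppose $Q_{s_0}$ is indefinite at some $s_0\in S_0$ for small $\epsilon>0$. On an invariant neighborhood of $s_0$ there is a smooth nearly-periodic Hamiltonian system $X'_\epsilon$ for $\Omega_\epsilon$, with the same roto-rate, adiabatic invariant, and slow manifolds as $X_\epsilon$, that has the following property. For each $N\geq2\delta$ there is a $k$ such that, for all small $\epsilon>0$, some trajectory starts within $C\epsilon^{N+1}$ of $S_\epsilon^{(N)}$ and reaches distance $c\epsilon^{2\delta}$ from it before time $\epsilon^{-k}$, without leaving a fixed compact set. In particular, \eqref{estimate} fails for $X'_\epsilon$ when $N+1>5\delta/2$.
\end{theorem}

\begin{proof}
Use the smooth $\Psi_\epsilon$ and a linear chart $w=(x,y)$ centered at $s_0$. For a real function $F$, define $V_F$ by $\iota_{V_F}\overline\Omega=\epsilon^d\dd F$. The bivector $j(\dd G,\dd F)=V_FG$ is smooth in $(w,\epsilon)$. It defines a Hermitian form $\mathfrak h(\xi)=i\,j(\xi,\bar\xi)$ on complex covectors, with
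\[
\mathfrak h(\dd G+i\,\dd F)=2V_FG,\qquad \mathfrak h(\bar\xi)=-\mathfrak h(\xi).
\]

For a non-zero integer $n$, let $E_n$ be the space of complex covectors $\zeta$ at the origin with $\zeta\circ\Lambda=-in\zeta$. By invariance these spaces are mutually orthogonal, both for $\mathfrak h$ and for the Euclidean product. For fixed $\epsilon>0$, the normal space splits into invariant symplectic planes. Each has a complex coordinate $\zeta\in E_n$, with $n>0$, in which $\overline\Omega$ is $\pm$ the standard area form. On such a plane, $Q_{s_0}=\pm n\epsilon^{-\nu}|\zeta|^2$ and $\mathfrak h(\zeta)=\pm2\epsilon^d$. Thus $\mathfrak h$ is indefinite on $\bigoplus_{n>0}E_n$. Its eigenvalues there have modulus at least $c\epsilon^\delta$, because $\overline\Omega=O(\epsilon^\nu)$ on the normal space.

By Rellich's theorem \cite[Section II.6]{Kato}, a Hermitian matrix that is analytic in one real parameter has an analytic orthonormal eigenbasis. Apply this to the degree-$\delta$ Taylor polynomial in $\epsilon$ of each $\mathfrak h|_{E_n}$. We obtain positive integers $n_\pm$, possibly equal, and orthonormal covectors $\zeta_\pm\in E_{n_\pm}$, smooth in $\epsilon$, with $\pm\mathfrak h(\zeta_\pm)\geq c\epsilon^\delta$. The covectors $\zeta_+$ and $\bar\zeta_-$ have different weights, so $\mathfrak h(\xi)\geq c\epsilon^\delta|\xi|^2$ on their span. Since $j$ is uniformly Lipschitz, this inequality persists on a ball $|w|\leq c_3\epsilon^\delta$.

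Regard $\zeta_\pm$ as linear functions, and put
\[
W=\zeta_+^{\,n_-}\bar\zeta_-^{\,n_+}=G+iF,\qquad n=n_++n_- .
\]
The function $W$ is invariant, and $\dd W$ lies in the span above. Where $W\neq0$ in the ball,
\[
V_FG\geq c\epsilon^\delta|\dd W|^2,\qquad
|\dd W|\geq\frac{c|W|}{\min(|\zeta_+|,|\zeta_-|)}\geq c|W|^{1-1/n}.
\]
Let $X'_\epsilon$ have Hamiltonian $(\epsilon^\nu\mu+\epsilon^{d+1}F)\circ\Psi_\epsilon^{-1}$. Then $\Psi_\epsilon^*X'_\epsilon$ differs negligibly from $R_0+\epsilon V_F$. So $X'_\epsilon$ is nearly-periodic and is normalized by the same $\Psi_\epsilon$. It has the same roto-rate and adiabatic invariant as $X_\epsilon$ and, by the proof of Lemma \ref{compare}, the same slow manifolds.

Start at a point with $\zeta_+=\zeta_-=\epsilon^{N+1}$ and $|w|\leq C\epsilon^{N+1}$, and let $u=G^{1/n}$. While $u\geq\epsilon^{N+1}$, the quantity $|\dd W|$ is bounded below by a power of $\epsilon$, so the negligible terms can be absorbed. Since $R_0$ preserves $G$ and $|w|$, in the ball we have
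\[
\dot u\geq c\epsilon^{1+\delta}|\dd W|\geq c\epsilon^{1+\delta}u^{n-1},\qquad
\frac{d|w|}{dt}\leq C\epsilon|\dd W|\leq C\epsilon^{-\delta}\dot u .
\]
Thus $u$ increases and $|w|\leq C\epsilon^{N+1}+C\epsilon^{-\delta}u$. For a small constant $c_4$, the value $u=c_4\epsilon^{2\delta}$ is reached before the trajectory leaves the ball, in time at most $C\epsilon^{-1-\delta-(N+1)(n-1)}$. Since $r\geq cu$, Lemma \ref{compare} completes the proof.
\end{proof}

\section{Normal stability on presymplectic, Poisson, and Dirac manifolds}

We now take up the question in \cite[Section 6]{BH} about more general Hamiltonian structures. All three types can be treated at once. For sections $a=(v,\xi)$ and $b=(v',\xi')$ of $TM\oplus T^*M$, write
\[
(a\,|\,b)=\xi(v')+\xi'(v),\qquad [a,b]=\bigl([v,v'],\ \Lie_v\xi'-\iota_{v'}\dd\xi\bigr).
\]

\begin{definition}
A \textbf{Dirac structure} is a maximal isotropic subbundle of $TM\oplus T^*M$ whose sections are closed under this bracket. A system $X_\epsilon$ is \textbf{Hamiltonian} for a smooth $\epsilon$-dependent Dirac structure $L_\epsilon$ if $(X_\epsilon,\epsilon^{-q}\dd H_\epsilon)\in L_\epsilon$ for $\epsilon>0$, where $H_\epsilon$ is smooth and $q\geq0$ is an integer.
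\end{definition}

Graphs of closed $2$-forms and of Poisson bivectors are Dirac structures, and their ranks may vary. The factor $\epsilon^{-q}$ accommodates Poisson tensors with a pole at $\epsilon=0$. A Hamiltonian system conserves $H_\epsilon$ by isotropy. It preserves $L_\epsilon$ because $\Lie_{X_\epsilon}$ is the bracket with $(X_\epsilon,\epsilon^{-q}\dd H_\epsilon)$. By continuity, both statements also hold at $\epsilon=0$.

Let $X_\epsilon$ be nearly-periodic and Hamiltonian, and put $L=\Psi_\epsilon^*L_\epsilon$. Fix an integer $\nu\geq0$ such that $\xi(R_0)=O(\epsilon^\nu)$ for all smooth $\epsilon$-dependent sections $(v,\xi)$ of $L$. One may always take $\nu=0$. For a presymplectic form one may take the vanishing index.

\begin{lemma}\label{diracinv}
The expression $B(a,b)=(\Lie_{R_0}a\,|\,b)$ defines a bilinear form on the fibers of $L$, and $B=O(\eta)$.
\end{lemma}

\begin{proof}
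On $TM\oplus T^*M$ we have $\Lie_{X_0}=\omega_0\Lie_{R_0}+\mathcal N$, where
\[
\mathcal N(v,\xi)=\bigl(-(v\omega_0)R_0,\ \xi(R_0)\,\dd\omega_0\bigr).
\]
The time-$t$ flow of $X_0$ acts on the fiber at $z$ by $1-t\mathcal N$, followed by the push-forward under $\Phi_\theta$ with $\theta=t\omega_0(z)$. This flow preserves $L_0$. Taking $\theta=2\pi$ shows that $\mathcal NL_0\subset L_0$, and it follows that $L_0$ is invariant under every $\Phi_\theta$.

In a linear chart, the Euclidean complement $L_0^\perp$ is invariant too. Let $\Pi_0$ and $\Pi=\Pi_0+A$ be the projections onto $L_0$ and $L$ along $L_0^\perp$. Then $A=(1-\Pi_0)A\Pi_0$, and $A/\epsilon$ is admissible. Preservation of $L$ means $(1-\Pi)\Lie_Y\Pi=0$. By \eqref{Y}, up to a negligible term this is
\[
\omega_0\Lie_{R_0}A+(1-\Pi_0)\mathcal N(1-\Pi_0)A-A\Pi_0\mathcal N\Pi_0
=A\mathcal NA-(1-\Pi)\Lie_Z\Pi .
\]
The operator on the left has the form in Lemma \ref{homological}, since $\mathcal N$ is nilpotent and block triangular. Call the right side $\mathcal F(A)$. The tensor $\mathcal F(\langle A\rangle)$ is invariant. Since $A$ and $Z$ are $O(\epsilon)$, we have $\mathcal F(A)-\mathcal F(\langle A\rangle)=\epsilon D\widetilde A$ with $D$ as in Lemma \ref{bootstrap}. That Lemma shows that $\widetilde A$ is negligible. Finally, differentiating $a=\Pi a$ and using isotropy gives $B(a,b)=((\Lie_{R_0}\widetilde A)a\,|\,b)$.
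\end{proof}

\begin{definition}
Let $m,\ell\geq0$. The slow manifold is \textbf{definite of type $(m,\ell)$} if the following holds for small $\epsilon>0$, uniformly for $s$ in a neighborhood of $K$ in $S_0$. For each normal vector $y$ at $s$ there is an element $(v,\xi)\in L_s$ with $v-y\in T_sS_0$ such that
\begin{equation}\label{type}
|v|+|\xi|\leq C\epsilon^{-m}|y|,\qquad |Q_s(y)|\geq c\,\epsilon^{\ell-m}|y|^2,
\quad\text{where }Q_s(y)=-\epsilon^{-\nu}\xi(\Lambda y).
\end{equation}
\end{definition}

The first inequality quantifies transversality of the slow manifold to the leaves of $L$. The second says that $Q_s$ is definite, with condition number $O(\epsilon^{-\ell})$. The choice of $a=(v,\xi)$ subject to the first inequality affects $Q_s(y)$ only by $O(\eta)|y|^2$. Indeed, two choices differ by some $b=(v',\xi')\in L_s$ with $\Lambda v'=0$, and then $\xi'(\Lambda y)=-B(a,b)$.

\begin{theorem}[Free-action principle on Dirac manifolds]\label{dirac}
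Let $X_\epsilon$ be a nearly-periodic Hamiltonian system for a Dirac structure $L_\epsilon$, with slow manifold definite of type $(m,\ell)$. There are constants $c,C$ such that, for small $\epsilon>0$, every integral curve $z:[0,t]\to C_0$ with $t\leq T_\epsilon$ and $\rho(z(0))\leq c\,\epsilon^{2m+3\ell/2}$ satisfies
\[
\rho(z(t))\leq C\epsilon^{-\ell/2}\rho(z(0)).
\]
\end{theorem}

\begin{remark}
For a presymplectic form one may take $v=y$ and $m=0$. Then $Q_s$ is the normal Hessian of Section \ref{main} up to $O(\eta)$, and the only hypothesis is $|Q_s(y)|\geq c\epsilon^\ell|y|^2$. This includes irregular barely-symplectic forms. For a smooth Poisson bivector, suppose the normal block has an inverse of size $O(\epsilon^{-m})$ and $Q_s$ is definite. Then \eqref{type} holds with $\nu=0$ and $\ell=m$, because the block is bounded.
\end{remark}

\begin{proof}
We construct an adiabatic invariant by integrating along a section of $L$ that is radial in the normal directions. Such Euler-like sections are taken from Bursztyn, Lima, and Meinrenken \cite{BLM}.

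Put $\lambda=\epsilon^m$ and $\kappa(v,\xi)=\epsilon^{-\nu}\xi(R_0)$. As a section of $L^*$, $\kappa$ is bounded with all derivatives and vanishes over $S_0$. Write $v_a$ for the vector part of $a$. For any function $\mu$, define $u(a)=\kappa(a)+v_a\mu$. Cartan's formula gives
\begin{equation}\label{cocycle}
v_a(u(b))-v_b(u(a))-u([a,b])=-\epsilon^{-\nu}B(a,b).
\end{equation}
We will choose $\mu$ so that $u=O(\eta)$.

\medskip\noindent\underline{Local construction} -- Work in a linear chart, with an orthonormal frame of $L$ whose derivatives are uniformly bounded. Let $J$ send $a\in L$ to the $y$-component of $v_a$. By \eqref{type}, $J$ is onto for $|y|\leq c\lambda$, with least singular value at least $c\lambda$. Let $a_i$ be the columns of its least-norm right inverse, and let $b_j$ be the orthogonal projections of the frame onto $\ker J$. Differentiating the right inverse and the projection gives
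\begin{equation}\label{frames}
|a_i|\leq C\lambda^{-1},\qquad|Da_i|\leq C\lambda^{-2},\qquad|b_j|\leq1,\qquad|Db_j|\leq C\lambda^{-1}.
\end{equation}
Every $b\in\ker J$ is a combination of the $b_j$ with coefficients bounded by $|b|$. Since $Ja_i$ and $Jb_j$ are constant, all brackets among these sections lie in $\ker J$.

Set $e=\sum y_ia_i$, so that $v_ey=y$. Parameterize the backward orbit of $v_e$ from $(x,y)$ as $(x(\tau),\tau y)$, $0<\tau\leq1$. Along it $v_e=\tau\,d/d\tau$, and $dx/d\tau=\sum y_iv_{a_i}^x(x(\tau),\tau y)$. This equation is regular at $\tau=0$, and $|x(\tau)-x|\leq C|y|/\lambda$. From now on take $|y|\leq c\lambda^2$ and $x$ in a smaller ball, so that the orbit stays in the chart. Define the smooth function
\[
\mu(x,y)=-\int_0^1\sum_iy_i\,\kappa(a_i)\bigl(x(\tau),\tau y\bigr)\,d\tau .
\]
It satisfies $v_e\mu=-\kappa(e)$, that is, $u(e)=0$. Taylor's theorem and \eqref{frames} give
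\begin{equation}\label{taylor}
\mu(x,y)=\tfrac12Q_x(y)+O(\lambda^{-3}|y|^3),
\end{equation}
where $Q_x(y)$ is computed from $\sum y_ia_i(x,0)$. In particular, $u$ vanishes over $S_0$.

\medskip\noindent\underline{Conservation} -- The Leibniz rule gives
\[
[e,b_j]=\sum_iy_i[a_i,b_j],\qquad [e,a_j]=-a_j+\sum_iy_i[a_i,a_j].
\]
Apply \eqref{cocycle} to $(e,b_j)$. By \eqref{frames} and Lemma \ref{diracinv}, the vector $\mathbf u=(u(b_j))_j$ satisfies
\[
|d\mathbf u/d\tau|\leq C|y|\lambda^{-2}|\mathbf u|+O(\eta),\qquad \mathbf u(0)=0.
\]
Gronwall's inequality gives $u=O(\eta)$ on $\ker J$. Applying \eqref{cocycle} to $(e,a_j)$ now gives $\frac d{d\tau}\bigl(\tau\,u(a_j)\bigr)=O(\eta)$. Hence $u=O(\eta)$ on all of $L$.

Let $H=\Psi_\epsilon^*H_\epsilon$. Evaluating $u$ on $(Y,\epsilon^{-q}\dd H)$ yields $Y\mu+\epsilon^{-q-\nu}R_0H=O(\eta)$. Lemma \ref{bootstrap} gives $R_0H=O(\eta)$, so $Y\mu=O(\eta)$.

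\medskip\noindent\underline{Patching and conclusion} -- If $\mu$ and $\mu'$ come from overlapping charts, then $v_a(\mu-\mu')=O(\eta)|a|$ for $a\in L$. Both functions vanish on $S_0$, so integration along the curves above gives $\mu-\mu'=O(\eta)$. A finite partition of unity, independent of $\epsilon$, therefore produces one function $\mu$ on $U\cap\{r\leq c\lambda^2\}$ with $Y\mu=O(\eta)$. The sign of $Q_s$ is constant on each component. By \eqref{type} and \eqref{taylor},
\[
c\,\epsilon^{\ell-m}r^2\leq|\mu|\leq C\epsilon^{-m}r^2\qquad\text{for }r\leq c_5\epsilon^{2m+\ell},
\]
where we take $c_5<r_*/2$. As long as $w=\Psi_\epsilon^{-1}(z)$ stays in this region, Lemma \ref{compare} and conservation of $\mu$ give
\[
r(w)^2\leq C\epsilon^{-\ell}r(w(0))^2+T_\epsilon\,O(\eta)\leq C\epsilon^{-\ell}\rho(z(0))^2 .
\]
The assumption on $\rho(z(0))$ places $w(0)$ in the region and prevents $r(w)$ from reaching $c_5\epsilon^{2m+\ell}$. Lemma \ref{compare} completes the proof.
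\end{proof}

Example \ref{chain} shows that the factor $\epsilon^{-\ell/2}$ is optimal. The next example shows that the presymplectic threshold $c\epsilon^{3\ell/2}$ is optimal up to the constant. So the absence of a threshold in Theorem \ref{sharp} does depend on non-degeneracy.

\begin{example}[The presymplectic threshold is attained]
Let $\ell\geq1$ be an integer and put $\lambda=\epsilon^\ell$. On $\mathbb C^3$, let $R_0$ be given by $\dot z=-i(z_0,z_1,2z_2)$, and set
\begin{gather*}
f=\tfrac\lambda2\bigl(|z_1|^2+2|z_2|^2\bigr)-\re(\bar z_1^2z_2),\qquad \mu=\tfrac12|z_0|^2+f,\\
\alpha=-\tfrac12\im\bigl(\bar z_0\,\dd z_0+\lambda\bar z_1\,\dd z_1+\lambda\bar z_2\,\dd z_2-\bar z_1^2\,\dd z_2\bigr).
\end{gather*}
The form $\alpha$ is invariant and $\alpha(R_0)=\mu$. Regard $I=(|z_0|^2,z_1\bar z_0,z_2\bar z_0^2)$ as an invariant map to $\mathbb R^5$. On $\mathbb C^3\times\mathbb R^5\ni(z,p)$ take
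\[
\Omega_\epsilon=-\dd\vartheta,\qquad\vartheta=\epsilon^\nu\alpha+p\cdot\dd I,
\]
with $\nu$ to be chosen. Then $\iota_{R_0}\Omega_\epsilon=\epsilon^\nu\dd\mu$.

Let $E_0$ and $E$ be the real Euler fields in $z_0$ and in $(z_1,z_2)$. For a positive integer $b$, the invariant field
\[
V=|z_0|^{2b}\bigl(E-|z_0|^{-2}(Ef)E_0\bigr)
\]
preserves $\mu$. The invariant forms $\Lie_V\alpha$ and $\Lie_V\dd I_j$ therefore annihilate $R_0$. Where $z_0\neq0$, the forms $\dd I_j$ and $\dd\arg z_0$ make up a coframe, whose dual frame is polynomial in $z,\bar z,|z_0|^{-2}$. For large $b$, it follows that $\Lie_V\vartheta=\gamma\cdot\dd I$ with $\gamma$ invariant and polynomial. The field
\[
X_\epsilon=R_0+\epsilon(V-\gamma\cdot\partial_p)
\]
commutes with $R_0$ and preserves $\vartheta$. It is thus nearly-periodic, with Hamiltonian $\vartheta(X_\epsilon)$. Its slow manifold $\{z=0\}$ is exactly invariant and definite of type $(0,\ell)$.

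Remove the rotation and use the time $\tau=\epsilon t$. Consider the orbit with $z_1=z_2=s>0$, $z_0>0$, and $\mu=\lambda^3$ that starts at $s=\lambda^{3/2}$, $p=0$. Its initial distance from the slow manifold is at most $2\lambda^{3/2}$. Along it,
\[
ds/d\tau=z_0^{2b}s,\qquad z_0^2=2\lambda^3-3\lambda s^2+2s^3=\lambda^3+(s-\lambda)^2(2s+\lambda)\geq c(\lambda^3+s^3).
\]
So $s$ reaches $1$ in a time polynomial in $1/\epsilon$.

It remains to bound $p$. In the coordinates $\log z_j$, the derivative of $V$ on this orbit is $O(z_0^{2b})$, because $Ef$ and its derivatives are $O(\lambda s^2+s^3)=O(z_0^2)$. The linearized flow of $V$ and its inverse are therefore bounded by $\exp(C\int z_0^{2b}d\tau)\leq\lambda^{-C}$. Since $\vartheta$ is preserved, the covector $\epsilon^\nu\alpha+p\cdot\dd I$ is transported by this linearized flow. As $\lambda^{3/2}\leq|z_j|\leq2$, we obtain $|p|\leq\epsilon^\nu\lambda^{-C'}$, with $C'$ independent of $\nu$. Choose $\nu\geq C'\ell$. The trajectory then stays in a fixed compact set while its distance from the slow manifold grows from at most $2\epsilon^{3\ell/2}$ to at least $1$.
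\end{example}

\section{Applications to embeddings of guiding center dynamics}

Three slow manifold embeddings are studied in \cite[Section 5]{BH}: the classical Pauli particle of Xiao and Qin \cite{XQ}, its relativistic version, and the symplectic Lorentz system. The computations there show that in each case $d=\nu=2$ and the leading term of the adiabatic invariant has a definite normal Hessian. Theorem \ref{sharp} therefore applies with $\delta=0$.

\begin{corollary}
In each of these three systems, a trajectory that starts within $O(\epsilon^{N+1})$ of $S_\epsilon^{(N)}$ stays within $O(\epsilon^{N+1})$ of it for $t\leq T_\epsilon$, as long as it remains in $C_0$.
\end{corollary}

The corresponding bound in \cite{BH} is $O(\epsilon^{(N+1)/2})$. For the symplectic Lorentz system we can also remove the assumption that the trajectory is confined. Let $(M_0,\beta)$ be a symplectic manifold with compatible metric $g$ and almost complex structure $\mathbb J$, and let $H$ be a function on $M_0$. The system on $TM_0\ni(q,v)$ is
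\[
\frac{dq}{dt}=\epsilon v,\qquad\frac{Dv}{dt}=\mathbb Jv-\nabla H .
\]
It preserves the form $\pi^*\beta-\epsilon\,\dd(g(v,dq))$, where $\pi$ is the bundle projection, and the energy $H+\epsilon|v|^2/2$. Its limiting slow manifold is $v=-\mathbb J\nabla H$. The computations of the indices and the Hessian are local, so they do not need $\beta$ to be exact.

\begin{corollary}
Suppose $H$ has compact sublevel sets, and fix $h\in\mathbb R$. There are constants $c,C$ such that, for small $\epsilon>0$, every trajectory with $H(q(0))\leq h$ and $|v+\mathbb J\nabla H|(0)\leq c$ satisfies
\[
|v+\mathbb J\nabla H|(t)\leq C\bigl(|v+\mathbb J\nabla H|(0)+\epsilon\bigr),\qquad 0\leq t\leq T_\epsilon .
\]
In particular, this holds for every Hamiltonian on a closed symplectic manifold.
\end{corollary}

\begin{proof}
Take $C_0=\{H\leq h+1,\ |v+\mathbb J\nabla H|\leq1\}$. While the trajectory is in $C_0$, conservation of energy gives $H\leq h+O(\epsilon)$, and Theorem \ref{sharp} with $N=0$ gives the stated bound. For small $c$ and $\epsilon$, the trajectory cannot reach the boundary of $C_0$.
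\end{proof}

\section{Discussion}

On regular barely-symplectic manifolds, the worst-case amplification of normal oscillations is exactly of order $\epsilon^{-(d-\nu)/2}$. Example \ref{chain} identifies its cause: action passes resonantly to oscillators of smaller symplectic weight. The inexact conservation of the adiabatic invariant and its nonlinear terms cause no further loss. By Theorems \ref{sharp} and \ref{converse}, definiteness of the normal Hessian is locally equivalent to the validity of \eqref{estimate}, at all orders, for all Hamiltonian systems with a given symplectic form and roto-rate.

Two quantitative questions remain. We do not claim that the term $2m$ in the threshold of Theorem \ref{dirac} is optimal; our example covers only $m=0$. Also, the instability in Theorem \ref{converse} reaches a distance of order one when $d=\nu$, but only $c\epsilon^{2(d-\nu)}$ in general. We do not know whether a distance of order one can always be reached.

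\end{document}
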